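\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,bm}
\usepackage[left=3cm,top=2.5cm,bottom=2.5cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bW}{\mathbf{W}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\be}{\bm{\eta}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\erase}{\mathtt{erase}}

\begin{document}

\title[Sorting Erased-Word Processes]{Sorting Erased-Word Processes:\\ A Short Proof of the Product-Type Theorem}
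\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gerstenberg proved that every ergodic general erased-word process over a Borel alphabet has a backward filtration of product-type. We give a short proof whose only tools are the strong law of large numbers and reverse martingale convergence. Each letter is coded together with its limiting position as one real number, and the codes are sorted. This produces explicit generating innovations for all alphabets at once, without de~Finetti's theorem or Vershik's standardness theory. The representation of ergodic laws follows as a consequence. An appendix shows that the analogous statement for graphs is false, which answers a question of Gerstenberg.
\end{abstract}
\maketitle

\section{Introduction}

Fix a Borel space $A$ of \emph{letters} and put $[n]:=\{1,\dots,n\}$. Deleting position $i\in[n]$ from a word $\bw\in A^n$ and closing the gap leaves a word $\erase(\bw,i)\in A^{n-1}$. The following processes were introduced by Gerstenberg \cite{ger}, after Laurent \cite{laurent} had studied the case of iid letters.

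\begin{definition}\label{def:gewp}
A process $(\bW,\be)=(\bW_n,\eta_n)_{n\geq1}$ is a \emph{general erased-word process} (GEWP) over $A$ if, with $\cF_n:=\sigma(\bW_k,\eta_{k+1}:k\geq n)$, the following hold for all $n$:
\begin{enumerate}
\item[(i)] $\bW_n=(W_{n,1},\dots,W_{n,n})$ takes values in $A^n$,
\item[(ii)] conditionally on $\cF_n$, the \emph{eraser} $\eta_n$ is uniform on $[n]$,
\item[(iii)] $\bW_n=\erase(\bW_{n+1},\eta_{n+1})$.
\end{enumerate}
It is \emph{ergodic} if its law is an extreme point of the convex set of all laws of GEWPs over $A$.
\end{definition}

Our subject is \cite[Theorem~3]{ger}: the backward filtration $(\cF_n)_{n\geq1}$ of an ergodic GEWP is generated by a sequence of independent random variables. The erasers are independent, but in general they do not generate it. Our proof consists of two observations.

\smallskip\noindent
\textbf{1. Sorted words can be recovered.} If the letters are real and every word is increasing, each letter is a quantile of the limiting empirical distribution of the letters. The erasers tell us which quantile.

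\smallskip\noindent
\textbf{2. Every GEWP can be sorted.} Sorting a word forgets the order of its letters. If each letter first records its own limiting position, nothing is forgotten and the filtration does not change.

\smallskip
Section~\ref{sec:main} states the results and compares them with earlier work. The whole proof is in Section~\ref{sec:proof}. Sections~\ref{sec:rep} and~\ref{sec:app} contain two complements that it does not depend on.

\subsection{Notations}
A \emph{Borel space} is a measurable space isomorphic to a Borel subset of $[0,1]$. All $\sigma$-fields are augmented by the null sets, and relations between random variables or events are meant almost surely. We write $\cF_\infty:=\bigcap_n\cF_n$. Condition (ii) makes $\eta_1,\dots,\eta_N,\cF_N$ independent for every $N$, so for any GEWP
\begin{equation}\label{eq:indep}
\cF_\infty,\ \eta_1,\ \eta_2,\ \dots\quad\text{are independent.}
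\end{equation}
The \emph{rank} of $x_i$ among distinct reals $x_1,\dots,x_n$ is $\#\{j\leq n:x_j\leq x_i\}$, and $x_{1:n}<\dots<x_{n:n}$ is their increasing rearrangement. We use reverse martingale convergence in the following form (see \cite{kall}): if $M_N$ is $[0,1]$-valued and $\cF_N$-measurable, and $\EE(M_{N-1}|\cF_N)=M_N$ for all $N\geq2$, then $M_N$ converges almost surely to an $\cF_\infty$-measurable limit.

\section{Main Results}\label{sec:main}

\subsection{Filtration Theory (Theorem \ref{thm:main})}
A backward filtration $(\cF_n)_{n\geq1}$ is of \emph{product-type} if there are independent random variables $\xi_k$ with $\cF_n=\sigma(\xi_k:k>n)$ for all $n$. We prove Gerstenberg's theorem in a form that also covers non-ergodic processes.

\begin{theorem}\label{thm:main}
For every GEWP over a Borel space there are random variables $\eta_n^*$, uniform on $[n]$, such that $\cF_\infty,\eta_1^*,\eta_2^*,\dots$ are independent and
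\begin{equation}\label{eq:main}
\cF_n=\cF_\infty\vee\sigma(\eta_k^*:k>n)\quad\text{for all }n.
\end{equation}
If the GEWP is ergodic, then $\cF_\infty$ is trivial, and hence $(\cF_n)_{n\geq1}$ is of product-type.
\end{theorem}

Laurent \cite{laurent} constructed a generating sequence for iid uniform letters from a finite alphabet, and reached general iid letters through Vershik's theory of filtrations. The only earlier proof we know for all ergodic GEWPs is the one in \cite{ger}. It first classifies the ergodic laws by means of de~Finetti's theorem, and uses the classification to treat finite alphabets. It then discretizes $A=[0,1]$ and applies a result of Vershik's theory on increasing limits of immersed filtrations \cite[Proposition~1]{laurent}. That last step does not exhibit a generating sequence.

The proof below needs no classification, no discretization and no theorem on standardness. For every alphabet, $\eta_n^*$ is given by an explicit function of $\bW_n,\eta_n,\eta_{n+1},\dots$ that does not depend on the law of the process.

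Several ideas are borrowed. The closest is Gerstenberg's construction for finite alphabets \cite[Section~5.1]{ger}, where the new eraser is the position of the erased letter in the stably sorted word, and where quantile functions also appear. Permuting an innovation in an $\cF_n$-measurable way is a standard device \cite[Lemma~2.1]{ceillier}. Lemma~\ref{lem:pos} is folklore; see \cite[Section~3.2]{ger} and Vershik's encoding by Weyl simplices \cite{v1,v2}. The martingale in Lemma~\ref{lem:sorted} is familiar from proofs of de~Finetti's theorem, and Janvresse, Laurent \& de~la~Rue \cite{jlr} used monotonicity to prove standardness of Markov filtrations. What we add is to sort by an injective code of the pair (letter, limiting position), and to recover the sorted words directly from the identity \eqref{eq:key}.

\subsection{Representation Theory (Theorem \ref{thm:rep})}
The classification \cite[Theorem~1]{ger}, an ingredient of the original proof, can now be read off from the construction. Let $\cC(A)$ be the set of laws on $A\times[0,1]$ with uniform second marginal. From pairs $(Y_j,U_j)_{j\geq1}$ in $A\times[0,1]$ with distinct $U_j$ we form
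\begin{equation}\label{eq:ios}
\begin{aligned}
\bW_n&:=\text{the letters $Y_1,\dots,Y_n$, listed in order of increasing $U_j$},\\
\eta_n&:=\text{the rank of $U_n$ among $U_1,\dots,U_n$}.
\end{aligned}
\end{equation}

\begin{theorem}[Gerstenberg]\label{thm:rep}
If the pairs are iid with law $\rho\in\cC(A)$, then \eqref{eq:ios} is an ergodic GEWP. Every ergodic law arises in this way from exactly one $\rho$.
\end{theorem}

We do not revisit the description of the Martin boundary in \cite[Theorem~2]{ger}.

\subsection{Outlook}
Sorting works because a word is determined by data attached to single letters. For structures that carry information on pairs, the conclusion itself can fail. If $G$ is a simple graph on $[n]$ and $S\subseteq[n]$, let $G[S]$ be the induced subgraph, relabelled increasingly by $[\#S]$. Replacing words in Definition~\ref{def:gewp} by graphs $G_n$ on $[n]$, with $\erase(G,i):=G[[n]\setminus\{i\}]$, defines \emph{erased-graph processes} (EGPs). Question~1 of \cite{ger} asks whether ergodic EGPs always have product-type filtrations. We are not aware of an earlier answer.

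\begin{proposition}\label{prop:graph}
The EGP in which each $G_n$ is uniform on the set of graphs on $[n]$ is ergodic, but its backward filtration is not of product-type.
\end{proposition}

We do not have a characterization of the ergodic EGPs with product-type filtrations.

\section{Proof of Theorem \ref{thm:main} via Sorting}\label{sec:proof}

Let $(\bW,\be)$ be a GEWP. To follow its letters, we let the erasers act on the word $(1,\dots,N)$: put $\bp^N_N:=(1,\dots,N)$ and $\bp^N_n:=\erase(\bp^N_{n+1},\eta_{n+1})$ for $n<N$. Then $\bp_n^N$ is a function of $\eta_{n+1},\dots,\eta_N$, and its $i$-th entry is the position in $\bW_N$ from which $W_{n,i}$ came:
\begin{equation}\label{eq:track}
W_{n,i}=W_{N,\,p^N_{n,i}}.
\end{equation}

\begin{lemma}\label{lem:pos}
The \emph{limiting positions} $P_{n,i}:=\lim_{N\to\infty}p^N_{n,i}/N$ exist, have laws without atoms, and satisfy $0<P_{n,1}<\dots<P_{n,n}<1$.
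\end{lemma}

\begin{proof}
Let $U_1,U_2,\dots$ be iid uniform on $[0,1]$. The claim concerns only the law of $\be$, so we may take $\eta_n$ to be the rank of $U_n$ among $U_1,\dots,U_n$. This is the right law because the $n!$ equally likely orderings of $U_1,\dots,U_n$ correspond bijectively to the values of $(\eta_1,\dots,\eta_n)$ in $[1]\times\dots\times[n]$. Applied to $(U_{1:N},\dots,U_{N:N})$, the erasers $\eta_N,\dots,\eta_{n+1}$ remove $U_N,\dots,U_{n+1}$ in turn. Hence $p^N_{n,i}=\#\{j\leq N:U_j\leq U_{i:n}\}$, and the strong law of large numbers gives $P_{n,i}=U_{i:n}$.
\end{proof}

The words $\bP_n:=(P_{n,1},\dots,P_{n,n})$ inherit two properties from the $\bp^N_n$:
\begin{equation}\label{eq:P}
\bP_n\text{ is $\sigma(\eta_k:k>n)$-measurable}\qquad\text{and}\qquad\bP_n=\erase(\bP_{n+1},\eta_{n+1}).
\end{equation}
Call a GEWP over $\RR$ \emph{sorted} if $W_{n,1}\leq\dots\leq W_{n,n}$ for all $n$.

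\begin{lemma}\label{lem:sorted}
A sorted GEWP satisfies $\cF_n=\cF_\infty\vee\sigma(\eta_k:k>n)$ for all $n$.
\end{lemma}

\begin{proof}
Fix $t\in\RR$ and let $F_N(t):=\frac1N\#\{j\leq N:W_{N,j}\leq t\}$. Given $\cF_N$, the letter erased from $\bW_N$ is at most $t$ with probability $F_N(t)$, so
\[
\EE\big(F_{N-1}(t)\,\big|\,\cF_N\big)=\frac{NF_N(t)-F_N(t)}{N-1}=F_N(t).
\]
Thus $F_N(t)$ converges to an $\cF_\infty$-measurable limit $F(t)$. As $\bW_N$ is increasing, \eqref{eq:track} gives
\begin{equation}\label{eq:key}
W_{n,i}\leq t\quad\Longleftrightarrow\quad p^N_{n,i}/N\leq F_N(t)\qquad(N\geq n).
\end{equation}
The variable $P_{n,i}$ has no atoms and is independent of $F(t)$ by \eqref{eq:indep}, so $P_{n,i}\neq F(t)$ almost surely. We may therefore pass to the limit:
\begin{equation}\label{eq:quant}
W_{n,i}\leq t\quad\Longleftrightarrow\quad P_{n,i}\leq F(t).
\end{equation}
By \eqref{eq:P}, $\bW_n$ is thus measurable with respect to $\cF_\infty\vee\sigma(\eta_k:k>n)$, for every $n$. This proves `$\subseteq$', and `$\supseteq$' holds by the definition of $\cF_n$.
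\end{proof}

\begin{lemma}\label{lem:sort}
Every GEWP $(\bW,\be)$ over a Borel space has the same backward filtration as some sorted GEWP $(\bW^*,\be^*)$.
\end{lemma}

\begin{proof}
Identify $A$ with a Borel subset of $[0,1)$. For $a\in A$ and $u\in[0,1)$ with binary digits $a_k$ and $u_k$ (not eventually all $1$), let $\phi(a,u)$ be the number with \emph{decimal} expansion $0.a_1u_1a_2u_2\ldots$. The map $\phi$ is measurable, and reading off digits gives a measurable left inverse $\psi$. Put
\[
Z_{n,i}:=\phi(W_{n,i},P_{n,i}).
\]
By Lemma~\ref{lem:pos} and \eqref{eq:P}, the word $\bZ_n$ has distinct letters, is $\cF_n$-measurable, and equals $\erase(\bZ_{n+1},\eta_{n+1})$. Let $\tau_n(i)$ be the rank of $Z_{n,i}$ in $\bZ_n$, and define
\[
\bW^*_n:=\text{the increasing rearrangement of }\bZ_n,\qquad\eta^*_n:=\tau_n(\eta_n).
\]

\emph{The filtration is unchanged.} Both $\bW^*_k$ and $\eta^*_{k+1}$ are $\cF_k$-measurable. Conversely, applying $\psi$ to the letters of $\bW_k^*$ yields the pairs $(W_{k,i},P_{k,i})$, and ordering these by their second coordinate recovers both $\bW_k$ and the permutation $\tau_k$. Since $\eta_{k+1}=\tau_{k+1}^{-1}(\eta^*_{k+1})$, we get $\sigma(\bW^*_k,\eta^*_{k+1}:k\geq n)=\cF_n$.

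\emph{The new process is a GEWP.} Given $\cF_n$, the permutation $\tau_n$ is fixed and $\eta_n$ is uniform, so $\eta^*_n$ is uniform. This is (ii). The letter in position $\eta^*_{n+1}$ of $\bW^*_{n+1}$ is $Z_{n+1,\eta_{n+1}}$, and erasing it leaves the letters of $\bZ_n$ in increasing order. This is (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $(\bW^*,\be^*)$ from Lemma~\ref{lem:sort}. Applied to this process, \eqref{eq:indep} gives the independence and Lemma~\ref{lem:sorted} gives \eqref{eq:main}.

Suppose that $B\in\cF_\infty$ has $0<\PP(B)<1$. As $B$ lies in every $\cF_n$, conditioning on $B$ or on its complement preserves (i)--(iii). The law of $(\bW,\be)$ is then a proper mixture of two GEWP laws, which are mutually singular because $B\in\sigma(\bW,\be)$. Hence $\cF_\infty$ is trivial for an ergodic GEWP.
\end{proof}

\begin{remark}
Any measurable real code $\phi$ with a measurable left inverse will do. For $A=[m]$ one can take $\phi(a,u)=a+u$, and $\be^*$ is then the sequence of \cite[Section~5.1]{ger}. For example, $\bW_4=(2,1,2,1)$ and $\bP_4=(0.1,0.3,0.6,0.8)$ give $\bW^*_4=(1.3,1.8,2.1,2.6)$, and $\eta_4=1$ becomes $\eta_4^*=3$. Here the position only breaks ties between equal letters. That rule fails for iid uniform letters in $[0,1]$: there are no ties, and the ranks of the erased letters are independent of $\be$, so they cannot generate the filtration. This is why we interleave the digits.
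\end{remark}

\section{Proof of Theorem \ref{thm:rep}}\label{sec:rep}

Given any GEWP, let $P^*_{n,i}$ and $F^*$ be the limiting positions and the limit in \eqref{eq:quant} for the sorted process of Lemma~\ref{lem:sort}. Put
\[
Y_j:=W_{j,\eta_j},\qquad U_j:=P_{j,\eta_j},\qquad V_j:=P^*_{j,\eta^*_j}.
\]
In the model used to prove Lemma~\ref{lem:pos}, $P_{j,\eta_j}$ is the variable called $U_j$ there. So in general the $U_j$ are iid uniform and $\eta_n$ is the rank of $U_n$ among $U_1,\dots,U_n$. Likewise, the $V_j$ are iid uniform. By induction, the pairs $(W_{n,i},P_{n,i})_{i\leq n}$ are a rearrangement of $(Y_j,U_j)_{j\leq n}$, and therefore \eqref{eq:ios} holds. Moreover $\phi(Y_j,U_j)=W^*_{j,\eta_j^*}$, so the definition of $F^*$ and \eqref{eq:quant} give
\begin{align}
F^*(t)&=\lim_{N\to\infty}\tfrac1N\#\{j\leq N:\phi(Y_j,U_j)\leq t\},\label{eq:Fstar}\\
(Y_j,U_j)&=\psi\big(\inf\{t\in\QQ:V_j\leq F^*(t)\}\big).\label{eq:pairs}
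\end{align}

\begin{lemma}\label{lem:erg}
The following are equivalent: \textup{(a)} the GEWP is ergodic; \textup{(b)} $F^*(t)$ is almost surely constant for each $t\in\QQ$; \textup{(c)} the pairs $(Y_j,U_j)$ are iid.
\end{lemma}

\begin{proof}
Triviality of $\cF_\infty$ gives (a)$\Rightarrow$(b), formula \eqref{eq:pairs} gives (b)$\Rightarrow$(c), and \eqref{eq:Fstar} with the strong law gives (c)$\Rightarrow$(b). Under (b), the constants $F^*(t)$ determine the law of the GEWP through \eqref{eq:pairs} and \eqref{eq:ios}. Now $F^*(t)$ is a measurable function of the path that does not depend on the law. If the law is a proper mixture of two GEWP laws, both therefore satisfy (b) with the same constants, and so they coincide. This is (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
By Lemma~\ref{lem:erg}, every ergodic GEWP has the form \eqref{eq:ios} with iid pairs whose law is in $\cC(A)$. Conversely, start from iid pairs with law $\rho\in\cC(A)$ and define $(\bW,\be)$ by \eqref{eq:ios}. Conditions (i) and (iii) are clear. Permuting the first $n$ pairs preserves the law of the sequence and leaves $(\bW_k,\eta_{k+1})_{k\geq n}$ unchanged. So the $n$ ranks of $U_1,\dots,U_n$ among themselves have the same conditional law given $\cF_n$. As they form a permutation of $[n]$, this law is uniform, which is (ii). By the proof of Lemma~\ref{lem:pos}, the pairs $(W_{j,\eta_j},P_{j,\eta_j})$ are the ones we started from. Hence the GEWP is ergodic by Lemma~\ref{lem:erg}, and its law determines $\rho$ as the law of $(W_{1,1},P_{1,1})$.
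\end{proof}

\section{Appendix: Proof of Proposition \ref{prop:graph}}\label{sec:app}

We follow the usual route to non-standardness, which goes back to Vershik (see \cite{es} and \cite[Section~2.2]{jlr}), and bound an iterated Kantorovich distance from below. We need the bounded differences inequality \cite[Theorem~6.2 and its proof]{blm}: if $D$ is a function of $r$ independent variables, and changing any one of them changes $D$ by at most $c$, then
\begin{equation}\label{eq:mcd}
\EE e^{\lambda(\EE D-D)}\leq e^{\lambda^2rc^2/8}\quad\text{for all }\lambda>0.
\end{equation}

Fix $k:=2^{12}$. For graphs $G,H$ on $[k]$, let $d_k(G,H)$ be the fraction of the $\binom k2$ vertex pairs on which they differ. For graphs on $[n]$ with $n>k$, let
\[
d_n(G,H):=\min_{(I,J)}\EE\,d_{n-1}\big(\erase(G,I),\erase(H,J)\big),
\]
where $(I,J)$ ranges over all couplings of two uniform variables on $[n]$. Let $m_n$ be the mean of $d_n(G,H)$ for independent uniform graphs $G,H$ on $[n]$.

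\begin{lemma}\label{lem:far}
$m_{2^jk}\geq1/4$ for all $j\geq0$.
\end{lemma}

\begin{proof}
Adding or deleting one edge of $G$ or $H$ changes $d_n(G,H)$ by at most $c=1/\binom n2$. This follows by induction: under every coupling the two endpoints survive the erasure with probability $\frac{n-2}n$, and $\frac{n-2}{n}/\binom{n-1}2=1/\binom n2$. With $r=2\binom n2$ edge indicators we have $rc^2/8\leq n^{-2}$.

Let $n\geq k$ and let $G,H$ be independent uniform graphs on $[2n]$. Bounding each expectation in the recursion from below by a minimum gives
\[
d_{2n}(G,H)\geq\min_{\#S=\#T=n}d_n(G[S],H[T]).
\]
There are at most $16^n\leq e^{3n}$ pairs $(S,T)$, and for each of them $G[S]$ and $H[T]$ are independent and uniform. By Jensen's inequality and \eqref{eq:mcd},
\[
e^{\lambda(m_n-m_{2n})}\leq\sum_{S,T}\EE e^{\lambda(m_n-d_n(G[S],H[T]))}\leq e^{3n+\lambda^2/n^2}.
\]
Taking $\lambda=n^{3/2}$ yields $m_n-m_{2n}\leq4/\sqrt n$. Since $m_k=1/2$, we obtain $m_{2^jk}\geq\frac12-\frac4{64}\sum_{l\geq0}2^{-l/2}>\frac14$.
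\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:graph}]
Erasing any fixed vertex of a uniform graph leaves a uniform graph, so the process exists by Kolmogorov's extension theorem.

For a graph $H$ on $[n]$, let $t_N(H)$ be the fraction of $n$-subsets $S\subseteq[N]$ with $G_N[S]=H$. Every EGP has $\PP(G_n=H)=\EE\,t_N(H)$. In our process disjoint subsets induce independent graphs, so $t_N(H)$ has variance at most $n^2/N$ and tends to $2^{-\binom n2}$ in probability. This convergence persists under any absolutely continuous law. An EGP law that has positive weight in a convex decomposition of ours therefore makes every $G_n$ uniform. Since the laws of the $G_n$ determine the law of an EGP, ours is ergodic.

Now suppose that $\cF_n=\sigma(\xi_j:j>n)$ for all $n$, with independent $\xi_j$. Then $G_n$ and $\eta_{n+1}$ are functions of $(\xi_j)_{j>n}$. Fix $N>k$. Let $(\xi'_j)$ agree with $(\xi_j)$ for $j\leq N$ and consist of fresh independent copies for $j>N$, and let $G_n',\eta_{n+1}'$ be the same functions of $(\xi'_j)_{j>n}$. Then $G_N$ and $G'_N$ are independent and uniform. For $k<n\leq N$, the variable $\xi_n=\xi'_n$ is independent of $\cH_n:=\sigma(\xi_j,\xi'_j:j>n)$. So $\eta_n$ has the same conditional law given $\cH_n$ as given $\cF_n$, namely the uniform law, and by symmetry $\eta'_n$ is also uniform given $\cH_n$. The definition of $d_n$ now gives $\EE\,d_n(G_n,G'_n)\leq\EE\,d_{n-1}(G_{n-1},G'_{n-1})$, whence
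\[
m_N\leq\EE\,d_k(G_k,G'_k)\leq\PP(G_k\neq G'_k).
\]
The finitely valued variable $G_k$ is $\sigma(\xi_j:j>k)$-measurable, so it agrees with a suitable function of $\xi_{k+1},\dots,\xi_N$ with probability tending to $1$ as $N\to\infty$. The graph $G_k'$ agrees with that same function with the same probability. Hence $m_N\to0$, contradicting Lemma~\ref{lem:far}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{blm} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}, Oxford University Press, 2013.

\bibitem{ceillier} G.~Ceillier, \emph{The filtration of the split-words process}, arXiv:1101.1930.

\bibitem{es} M.~\'Emery and W.~Schachermayer, \emph{On Vershik's standardness criterion and Tsirelson's notion of cosiness}, S\'eminaire de Probabilit\'es XXXV, Lecture Notes in Math.\ 1755, Springer, 2001, 265--305.

\bibitem{ger} J.~Gerstenberg, \emph{General erased-word processes: Product-type filtrations, ergodic laws and Martin boundaries}, Stochastic Process.\ Appl.\ \textbf{130} (2020), 3540--3573. Numbering as in arXiv:1712.00384.

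\bibitem{jlr} \'E.~Janvresse, S.~Laurent and T.~de~la~Rue, \emph{Standardness of monotonic Markov filtrations}, arXiv:1501.02166.

\bibitem{kall} O.~Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.

\bibitem{laurent} S.~Laurent, \emph{Filtrations of the erased-word processes}, S\'eminaire de Probabilit\'es XLVIII, Springer, 2016; hal-00999719.

\bibitem{v1} A.~M.~Vershik, \emph{The asymptotics of the partition of the cube into Weyl simplices, and an encoding of a Bernoulli scheme}, arXiv:1904.02924.

\bibitem{v2} A.~M.~Vershik, \emph{Combinatorial encoding of Bernoulli schemes and the asymptotic behavior of Young tableaux}, arXiv:2006.07923.

\end{thebibliography}

\end{document}
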